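# Viscosity across the BCS-BEC crossover with all vertex corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Feshbach resonance controls the shear viscosity of an ultracold Fermi gas, and with it the Reynolds number. For a narrow resonance, the existing many-body calculation is limited to positive detuning $\epsilon_0$ and to the first vertex correction, although all ladder corrections have the same order in the coupling $g$. We sum the ladder. At positive detuning we obtain an elementary formula that holds up to a bounded factor throughout the normal phase, together with exact asymptotic laws at small and large detuning. Near resonance the series of vertex corrections diverges, and its resummed value enhances an $\epsilon_0^{-4}$ singularity by a factor 2.71. We also determine the viscosity on the BEC side up to a bounded factor. For a nondegenerate gas we follow it through the resonance at finite coupling, find how the singularity is cut off, and derive a lower bound valid at every detuning and coupling.

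---

Ultracold Fermi gases are fluids whose interactions can be set by a magnetic field [1]. One sample can be taken from a gas of atoms on the Bardeen-Cooper-Schrieffer (BCS) side of a Feshbach resonance to a gas of molecules on the Bose-Einstein condensate (BEC) side. Its dissipation can be measured through expansion or sound attenuation [2,3].

The shear viscosity $\eta$ decides whether such a fluid can become turbulent, since at a given density, size and flow speed the Reynolds number is proportional to $1/\eta$. It is therefore important to know how widely $\eta$ can be tuned and how small it can be made.

For broad resonances, $\eta$ has been studied by kinetic [4] and diagrammatic [5,6] methods. Related kinetic calculations treat a narrow $p$-wave resonance with two trial functions [7] and resonant conversion in solid-state mixtures [8]. The closest work is that of Liao, Grankin, Panigrahi, Galitski and Levitov [9], who considered the narrow-resonance two-channel model [10]. They numerically evaluated two Drude terms, the Maki-Thompson term and two cross-species terms, and found a viscosity that varies over orders of magnitude. They noted that their result is finite only for $\epsilon_0>0$, that it diverges at resonance, and that a self-consistent vertex may be needed there. Here we address all three limitations analytically.

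With $\hbar=k_B=1$, the Hamiltonian is

$$
H=\sum_{\mathbf k\sigma}\xi^F_{\mathbf k}\psi^\dagger_{\mathbf k\sigma}\psi_{\mathbf k\sigma}+\sum_{\mathbf q}\xi^B_{\mathbf q}\phi^\dagger_{\mathbf q}\phi_{\mathbf q}+\frac g{\sqrt{\mathcal V}}\sum_{\mathbf k\mathbf q}\big(\phi_{\mathbf q}\psi^\dagger_{\mathbf q-\mathbf k\uparrow}\psi^\dagger_{\mathbf k\downarrow}+{\rm H.c.}\big),\tag{1}
$$

where $\xi^F_{\mathbf k}=k^2/2m-\mu$, $\xi^B_{\mathbf q}=q^2/4m+\epsilon_0-2\mu$, and $\epsilon_0$ is understood to be renormalized. We use the fugacity and the dimensionless resonance width

$$
z=e^{\mu/T},\qquad \gamma=\frac{m^2g^2}{4\pi\sqrt{2mT}} .
$$

As $g\to0$, the normal phase is the region $2\mu<\epsilon_0$. The notation $X\asymp Y$ means that $X/Y$ lies between two positive numerical constants, independent of all parameters.

At leading order in $g$, the Kubo formula for the stress $T_{xy}$ reduces to a ladder sum, whose Bethe-Salpeter equation is the linearized Boltzmann equation. We take this standard reduction [11–13] as our starting point. In variational form [14] it reads

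$$
\eta=\sup\frac{\langle T_{xy}\rangle^2}{T\dot{\mathcal S}},\tag{2}
$$

where $\dot{\mathcal S}$ is the entropy production density and the supremum runs over all small deviations from equilibrium. Trial functions bound $\eta$ from below. Our upper bounds rest on a geometric fact: the quadrupole tensors of the three momenta in a conversion event are linearly independent, so their contributions cannot cancel. Full derivations are in the Supplemental Material.

Consider first $\epsilon_0>0$. Everywhere in the normal phase, up to the condensation line, the complete ladder sum obeys

$$
\boxed{\ \eta\asymp\eta_*\equiv\frac{17\pi^7}{122880}\,\frac{T^6}{g^2\epsilon_0^4}\,\frac{e^{2\epsilon_0/T}}{(1+z)^3}\ }\tag{3}
$$

We determine both ends of the detuning range exactly, uniformly in $z$:

$$
\eta/\eta_*\to1\qquad(\epsilon_0/T\to\infty),\tag{4}
$$

$$
\frac{g^2\epsilon_0^4}{T^6}\,\eta\to\frac{I(\infty)}{120\pi}\approx1.13\qquad(\epsilon_0/T\to0^+).\tag{5}
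$$

Here

$$
I(x)=\int_0^x\frac{u^6\,du}{V(u)},\qquad V(u)=\frac12+\frac{\sinh2u}{4u}-\frac{\sinh^2u}{u^2}.\tag{6}
$$

In both limits the stress is carried by rare excitations with kinetic energy of order $T^2/\epsilon_0$, which seldom find a resonant partner. Near resonance these are fast atoms, and Eq. (5) is independent of the density and the mass. At large detuning they are slow atoms or, in a degenerate gas, holes at the bottom of the Fermi sea. The latter give $\eta\propto e^{(2\epsilon_0-3\mu)/T}$.

Equation (4) establishes to all orders the Drude dominance at large detuning observed in Ref. [9]. That work also reported that vertex corrections suppress the singular behavior near resonance. As $\epsilon_0\to0^+$ the first correction does have that sign, but it tends to only $-8/255$ of the Drude term. The complete sum is **2.71 times** the Drude term.

Adding further corrections one by one does not reach this answer. If $\eta^{(j)}$ is the term with $j$ rungs, then at small detuning the even-order terms grow geometrically. A convergent replacement, valid for every $\epsilon_0>0$, is the Euler sum

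$$
\eta=\sum_{N=0}^\infty 3^{-N-1}\sum_{j=0}^N\binom Nj2^{N-j}\eta^{(j)},\tag{7}
$$

in which the contribution of each $N$ is nonnegative.

For $\epsilon_0<0$, molecules cannot decay. The leading processes are atom-atom and atom-molecule collisions, with rates of order $g^4$. Throughout this half of the normal phase they give

$$
\boxed{\ \eta\asymp\frac{T^2+\epsilon_0^2}{g^2\gamma}\,\frac{N_F+2N_B}{N_F}\ }\tag{8}
$$

where $N_F$ and $N_B$ are the atomic and molecular densities. Unlike Eq. (5), this remains bounded as $\epsilon_0\to0^-$.

Equations (3)–(8) take $g\to0$ first. To cross the resonance at finite $g$, we turn to the nondegenerate gas, $z\to0$, where the Boltzmann equation with the exact two-body cross section applies at any coupling. For $\gamma\le1$ we find

$$
\eta\asymp\frac{T^2+\epsilon_0^2}{g^2\gamma}\qquad\text{if}\quad\frac{\epsilon_0}{2T}\le\gamma^{2/5}\quad\text{or}\quad\frac{\epsilon_0}{2T}\ge1+\ln\frac1\gamma .\tag{9}
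$$

The upper bound in Eq. (9) holds at every detuning. Thus the viscosity at resonance is finite and of order $g^{-4}$, and the exponential growth in Eq. (3) is also capped.

On the flank of the resonance, $\gamma^{2/5}\ll\epsilon_0/T\ll1$, we obtain the asymptotically exact law

$$
\eta\simeq\frac{T^6\,I(x_*)}{120\pi g^2\epsilon_0^4},\qquad x_*^2=\frac{2\epsilon_0}{T}\ln\frac{(\epsilon_0/2T)^{5/2}}{\gamma}.\tag{10}
$$

For $x_*\gg1$ this is Eq. (5). Closer to resonance, $I\simeq15x_*^3$, so $\eta$ varies as $\epsilon_0^{-5/2}$ times the $3/2$ power of the logarithm. The usual single trial function misses that unbounded factor.

Finally, the nondegenerate gas has a viscosity floor at every detuning and coupling:

$$
\eta\ge\frac{15\sqrt2}{32\sqrt\pi}\Big(\frac{4e}5\Big)^{5/2}\frac{T^2}{g^2}>2.6\,\frac{T^2}{g^2}.\tag{11}
$$

For $\gamma\le1$ it is attained up to a constant at $\epsilon_0=4T$, so $\eta(\epsilon_0=0)/\eta_{\min}\asymp1/\gamma$. The floor is about $0.55/\gamma$ times the standard unitary value $15(mT)^{3/2}/(32\sqrt\pi)$ [4]. Narrowing the resonance therefore widens the tuning range, but lowers the largest Reynolds number in the same proportion.

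In conclusion, we have determined the leading-order viscosity of the two-channel model on both sides of the resonance, with all ladder corrections included. Equations (4), (5) and (10) have exact coefficients, while the constants in Eqs. (3), (8) and (9) have not been optimized. The finite-width crossover in a degenerate gas remains open. So does the deep BEC regime at fixed $g$, where atoms become so scarce that higher-order molecule-molecule collisions matter.

---

# Supplemental Material

Below, $c$ and $C$ are positive constants that may change from line to line, and $\langle\cdot\rangle$ is the average over a unit vector $\mathbf n$.

## I. Ladder equation for the two-channel model

Measure momenta in units of $\kappa=\sqrt{2mT}$, and write the molecular momentum as $2\mathbf K$. With $\alpha=\epsilon_0/2T$ and $y=z^2e^{-2\alpha}\le1$, the equilibrium distributions are

$$
f(k)=\frac1{e^{k^2}/z+1},\qquad b(K)=\frac1{e^{2K^2}/y-1}.
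$$

For $\alpha=p^2>0$, a molecule decays into atoms with $\mathbf k_{1,2}=\mathbf K\pm p\mathbf n$. The golden rule gives the net rate

$$
\Gamma\langle b(1-f_1)(1-f_2)-(1+b)f_1f_2\rangle,\qquad\Gamma=g^2m\kappa p/2\pi .
$$

Set $\delta f=f(1-f)\chi_F$, $\delta b=b(1+b)\chi_B$ and $\chi_i=\chi_F(\mathbf k_i)$. The rate linearizes to $-\Gamma z^2\langle W\Delta\rangle$, where

$$
\Delta=\chi_1+\chi_2-\chi_B,\qquad W=\frac{b(1-f_1)(1-f_2)}{z^2}=e^{-k_1^2-k_2^2}(1-f_1)(1-f_2)(1+b).\tag{S1}
$$

The entropy production and stress are $\dot{\mathcal S}=8\Gamma z^2(\kappa/2\pi)^3Q$ and $\langle T_{xy}\rangle=4Tz(\kappa/2\pi)^3\ell$, with

$$
Q=\int d^3K\,\langle W\Delta^2\rangle,\qquad \ell=\int S_F\chi_F\,d^3k+\int S_B\chi_B\,d^3K,
$$

$$
S_F=e^{-k^2}(1-f)^2k_xk_y,\qquad S_B=8z^{-1}b(1+b)K_xK_y .
$$

By rotational invariance, $\chi_F$ and $\chi_B$ can be taken as radial functions times $k_xk_y$ and $K_xK_y$. For any source $S$, define $\|S\|=\sup_\chi|\int S\chi|/\sqrt Q$. This obeys the triangle inequality, and Eq. (2) becomes

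$$
\eta=\frac{T^2}{\pi^2g^2p}\,h,\qquad h=\|S_F+S_B\|^2.\tag{S2}
$$

The diagonal part of $Q$ is

$$
D=\int d^3K\,\langle W(\chi_1^2+\chi_2^2+\chi_B^2)\rangle=\int\nu_F\chi_F^2+\int\nu_B\chi_B^2 .
$$

Here $\nu_B=\langle W\rangle$ and

$$
\nu_F(k)=2e^{-2k^2-4p^2}(1-f)\big\langle e^{4p\mathbf k\cdot\mathbf n}(1-f_2)(1+b)\big\rangle,\tag{S3}
$$

with $\mathbf k_2=\mathbf k-2p\mathbf n$ and $\mathbf K=\mathbf k-p\mathbf n$. In terms of quasiparticle lifetimes, $\nu_F=f(1-f)/(4\Gamma z^2\tau_F)$ and $\nu_B=b(1+b)/(\Gamma z^2\tau_B)$.

The admissible functions are those with $D<\infty$. Put $v=\nu^{1/2}\chi$, $s=\nu^{-1/2}S$ and $Q=(v,Av)$, using the $L^2$ scalar product. Since $0\le Q\le3D$, we have $0\le A\le3$. Iterating the vertex equation $Av=s$ about its diagonal part gives

$$
\eta^{(j)}=\frac{T^2}{\pi^2g^2p}\,\big(s,(1-A)^js\big).\tag{S4}
$$

The term $j=0$ is $\eta_F+\eta_B$ of Ref. [9]. For $j=1$, the cross terms $2\chi_1\chi_2$ and $-2(\chi_1+\chi_2)\chi_B$ in $\Delta^2$ give the Maki-Thompson and cross-species contributions.

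## II. Bounds on the collision integral

### A. Single collisions

The quantity $\Delta$ is the $xy$ element of the traceless tensor

$$
M=\sum_{i=1}^3a_i\big(\hat{\mathbf k}_i\hat{\mathbf k}_i-\tfrac13\mathbb 1\big),\qquad\mathbf k_3=\mathbf K,
$$

where the $a_i$ are the radial amplitudes, including the sign of the third term. The three vectors lie in a plane with unit normal $\mathbf N$. Let $\theta_{ij}$ be their mutual angles, and let $\mathbf t_2,\mathbf t_3$ be unit vectors in the plane perpendicular to $\mathbf k_2,\mathbf k_3$.

The tensor

$$
B=\tfrac12(\mathbf t_2\mathbf t_3+\mathbf t_3\mathbf t_2)-(\mathbf t_2\cdot\mathbf t_3)\mathbf N\mathbf N
$$

is traceless. It satisfies ${\rm tr}B^2\le2$ and ${\rm tr}(BM)=\pm a_1\sin\theta_{12}\sin\theta_{13}$. Hence ${\rm tr}M^2\ge\frac12a_1^2\sin^2\theta_{12}\sin^2\theta_{13}$.

A common rotation of $\mathbf K$ and $\mathbf n$ leaves $W$ unchanged. Averaging over rotations turns $\Delta^2$ into ${\rm tr}M^2/10$ and $\chi_1^2$ into $a_1^2/15$. Therefore

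$$
Q\ge\frac34\int d^3K\,\big\langle W\sin^2\theta_{12}\sin^2\theta_{13}\,\chi_1^2\big\rangle.\tag{S5}
$$

The same holds with the three particles permuted, and for any nonnegative rotationally invariant weight.

Fix $\mathbf k_1=\mathbf k$, and let $\theta$ be its angle with $\mathbf n$. Then $\sin\theta_{12}=2p\sin\theta/k_2$ and $\sin\theta_{13}=p\sin\theta/K$. Keep only $4/5\le\cos\theta\le5/6$. There $k_2\ge2p\sin\theta>p$, so $z\le e^{p^2}$ implies $1-f_2\ge1/2$. This gives

$$
Q\ge\int\lambda_F\chi_F^2,\qquad\lambda_F=\frac{c\,(1-f)\,e^{-2k^2-4p^2+16pk/5}}{(1+k/p)^4}.\tag{S6}
$$

At $z=0$ there is no Pauli blocking, and $16/5$ can be replaced by $4t$ for any $0<t<1$, with $c=c(t)$.

Next fix $\mathbf K$, at angle $\vartheta$ with $\mathbf n$, so that $\sin\theta_{i3}=p\sin\vartheta/k_i$. Keep only $|\cos\vartheta|\le1/(2+2pK)$. There $k_i^2\ge p^2-1$ and $1-f_i\ge1/(1+e)$, so

$$
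Q\ge\int\lambda_B\chi_B^2,\qquad\lambda_B=\frac{c\,b}{z^2(1+pK)(1+K/p)^4}.\tag{S7}
$$

By the Cauchy-Schwarz inequality, a source of either species obeys $\|S\|^2\le\int S^2/\lambda$. Bounding transport coefficients from both sides is a classical strategy [15]. Equations (S6) and (S7) make it explicit for this model.

### B. Consequences for the viscosity

Define

$$
V_D(x)=\frac{\sinh2x}{4x},\qquad I_D=\int_0^\infty\frac{x^6dx}{V_D}=\frac{17\pi^8}{1024},\qquad h_*=\frac{\pi I_De^{4p^2}}{1920\,p^7(1+z)^3}.
$$

Substituting $h_*$ in Eq. (S2) gives $\eta_*$.

Since $b\le1/(e^{2K^2}-1)$, Eq. (S7) yields

$$
\|S_B\|^2\le\int\frac{S_B^2}{\lambda_B}\le C(p+p^{-4}).\tag{S8}
$$

The integral converges at $K=0$ even on the condensation line, where $b(1+b)^2K^4\sim K^{-2}$.

For atoms, $(1+z)(1-f)\le\min(e^{k^2},1+z)\le2e^{pk}$. Equation (S6) then gives, for any $\Lambda\ge0$,

$$
\|S_F1_{k>\Lambda/p}\|^2\le Ch_*\int_\Lambda^\infty u^6e^{-u/5}(1+u/p^2)^4\,du.\tag{S9}
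$$

On any compact interval of $p>0$, Eqs. (S8) and (S9) bound $h/h_*$ from above, uniformly in $z$. For a lower bound, $Q\le3D$ gives $h\ge\frac13\int S_F^2/\nu_F$. Restricting this integral to $p+1\le k\le p+2$, where $b\le1$, bounds $h/h_*$ away from zero on the same interval. Equation (3) thus follows from the uniform limits (4) and (5), which we derive next.

## III. Viscosity at large detuning

Fix $\Lambda$ and let $p\to\infty$. Constants in this section may depend on $\Lambda$.

In the ball $k\le\Lambda/p$ we have $(1+z)(1-f)\to1$, $f_2\to0$ and $b\to0$, uniformly in $z\le e^{p^2}$. Equation (S3) gives

$$
h_\Lambda\equiv\int_{k\le\Lambda/p}\frac{S_F^2}{\nu_F}=[1+o(1)]\,\frac{h_*}{I_D}\int_0^{2\Lambda}\frac{x^6dx}{V_D}.\tag{S10}
$$

Choose $\chi_F=S_F/\nu_F$ in the ball and zero outside, with $\chi_B=0$. The two atoms of a collision cannot both lie in the ball, so $Q=D$ and $h\ge h_\Lambda$.

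For the upper bound, let $\chi$ be arbitrary and write $[X]_E=\int d^3K\langle1_EWX^2\rangle$. Consider two sets of collisions:

$$
E_0=\{k_1\le\Lambda/p\},\qquad E_1=\{\tfrac12\le k_1\le1,\ |k_2-2p|\le\Lambda/p\}.
$$

On both, $|k_2-2p|\le\Lambda/p$, and $W$ is within constant factors of $e^{-4p^2}/(1+z)$.

At fixed $\mathbf K$, the variable $k_1^2$ is uniformly distributed with density $1/(4pK)$. For $r\le1$, the condition $k_1\le r$ forces $|K-p|\le1$, where $W\le b/z^2\le Cp^2\lambda_B$. Hence $[\chi_B]_{\{k_1\le r\}}\le Cr^2Q$. In particular,

$$
[\chi_B]_{E_0}\le CQ/p^2,\qquad[\chi_B]_{E_1}\le CQ .
$$

On $E_1$ we also have $W\le C\lambda_F(k_1)$, so $[\chi_1]_{E_1}\le CQ$. Since $\chi_2=\Delta-\chi_1+\chi_B$, it follows that $[\chi_2]_{E_1}\le CQ$.

At fixed $\mathbf k_2$, the variable $k_1^2$ is again uniformly distributed. The directions in $E_0$ therefore have at most $4\Lambda^2/(3p^2)$ times the measure of those in $E_1$. Thus $[\chi_2]_{E_0}\le CQ/p^2$.

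The set $E_0$ is disjoint from its image under $1\leftrightarrow2$, so $2[\Delta]_{E_0}\le Q$. The triangle inequality for $\chi_1=\Delta-\chi_2+\chi_B$ now gives

$$
\int_{k\le\Lambda/p}\nu_F\chi_F^2=2[\chi_1]_{E_0}\le(1+C/p)^2Q .
$$

Consequently $\|S_F1_{k\le\Lambda/p}\|^2\le(1+C/p)^2h_\Lambda$.

The rest of the atomic source is bounded by Eq. (S9). The molecular source obeys $\|S_B\|^2/h_*\le Cp^8e^{-p^2}$ by Eq. (S8). Taking $p\to\infty$ and then $\Lambda\to\infty$ proves Eq. (4).

## IV. Viscosity near resonance

Now let $p\le1$, so that $z\le e$. Put $i_0(x)=\sinh x/x$. The function in Eq. (6) is a variance:

$$
V(x)=\big\langle[\cosh(\mathbf x\cdot\mathbf n)-i_0(x)]^2\big\rangle=\sum_{j\ge2}\frac{(j-1)(2x)^{2j}}{(2j+2)!}.\tag{S11}
$$

Thus $V/x^4$ increases from $1/45$, and $V\sim e^{2x}/(8x)$ at large $x$.

### A. Lower bound

Let $\Psi$ be a smooth function of $xy$ symmetry with compact support away from the origin. Set

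$$
\psi(\mathbf k)=\Psi(\mathbf k/r),\qquad\chi_F=e^{k^2}\psi,\qquad\chi_B=\langle\chi_1+\chi_2\rangle,
$$

and take $r\to\infty$ with $pr\le2$. Taylor expansion gives

$$
e^{-K^2}(\chi_1+\chi_2)=2\psi(\mathbf K)\cosh(2p\mathbf K\cdot\mathbf n)+O(p^2),
$$

because the gradient term $2p\sinh(2p\mathbf K\cdot\mathbf n)\,\mathbf n\cdot\nabla\psi$ is $O(p^2)$.

The squared error integrates to $O(p^4r^3)$, whereas $\int\psi^2V(2pk)$ is of order $p^4r^7$. All statistical factors tend to one on the support. Therefore

$$
Q=4[1+o(1)]\int\psi^2V(2pk)\,d^3k.\tag{S12}
$$

Also, $\int S_F\chi_F=\int(1-f)^2k_xk_y\psi$. Choose $r=1/p$, let $p\to0$, and optimize over $\Psi$. This gives

$$
\|S_F\|^2\ge\frac{1-o(1)}4\int\frac{(k_xk_y)^2}{V(2pk)}d^3k=[1-o(1)]\frac{\pi I(\infty)}{1920\,p^7}.\tag{S13}
$$

### B. Upper bound

Define

$$
G(\mathbf x,\mathbf n)=\frac{\cosh(\mathbf x\cdot\mathbf n)-i_0(x)}{V(x)} .
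$$

It is even in $\mathbf n$, with $\langle G\rangle=0$, $\langle e^{\mathbf x\cdot\mathbf n}G\rangle=1$ and $\langle G^2\rangle=1/V$. For a function $u$ vanishing on $k\le2$, put

$$
\Phi(\mathbf k,\mathbf n)=u(\mathbf k)G(2p\mathbf k,\mathbf n),\qquad\mathcal Tu(\mathbf k)=e^{-p^2}\big\langle e^{2p\mathbf k\cdot\mathbf n}\Phi(\mathbf k-p\mathbf n,\mathbf n)\big\rangle .
$$

Changing variables to $\mathbf k=\mathbf K\pm p\mathbf n$ gives the exact identity

$$
\int d^3K\,e^{-K^2}\langle\Phi\Delta\rangle=2\int d^3k\,e^{-k^2}\chi_F\,\mathcal Tu .
$$

The function $\chi_B$ drops out because $\langle G\rangle=0$. Since $e^{-2K^2}/W\le e^{2p^2}[1+Ce^{-(K-1)^2}]$, the Cauchy-Schwarz inequality yields

$$
\|e^{-k^2}\mathcal Tu\|^2\le\frac{e^{2p^2}}4\int\frac{u^2\,[1+Ce^{-(k-1)^2}]}{V(2pk)}\,d^3k.\tag{S14}
$$

We next show that $\mathcal T$ is close to the identity. Say that $u$ has order $d$ if it is smooth, vanishes for $k\le2$, and for every $j\ge0$ obeys

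$$
|\nabla^ju|\le C_jk^{d-j}(1+pk)^{M_j},
$$

with constants independent of $p$. *If $u$ has order $d$ and vanishes for $k\le3$, then $(1-\mathcal T)u$ has order $d-2$.*

To prove this, note that the numerator of $G$ vanishes quadratically at $\mathbf x=0$, while $V/x^4$ is smooth and positive. Together with their behavior at large $x$, this gives

$$
|\nabla^j\Phi|\le C_j(pk)^{-2}k^{d-j}(1+pk)^{M_j}e^{-2pk},
$$

with new constants. Taylor's formula and parity in $\mathbf n$ give

$$
e^{p^2}\mathcal Tu=u-p\big\langle\sinh(2p\mathbf k\cdot\mathbf n)\,\mathbf n\cdot\nabla\Phi\big\rangle+p^2\!\int_0^1\!(1-t)\big\langle e^{2p\mathbf k\cdot\mathbf n}(\mathbf n\cdot\nabla)^2\Phi(\mathbf k-tp\mathbf n,\mathbf n)\big\rangle dt .
$$

The second term has order $d-2$, because $|\sinh(2p\mathbf k\cdot\mathbf n)|\le2pk\,e^{2pk}$. The third has order $d-4$. Each derivative of an exponential costs $2p=(2pk)/k$, which the definition allows. Finally, $(1-e^{-p^2})u$ has order $d-2$, since $p^2=(pk)^2/k^2$. This proves the claim.

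Take $u_0$ of order 2, vanishing for $k\le5$, and define $u_{j+1}=(1-\mathcal T)u_j$. Each step moves the support inward by at most 1, and

$$
u_0=\mathcal Tu_0+\mathcal T(u_1+u_2)+u_3 .
$$

The function $u_1+u_2$ has order 0, and $V\ge c_Mx^4(1+x)^M$ for every $M$. Equation (S14) therefore bounds $\|e^{-k^2}\mathcal T(u_1+u_2)\|^2$ by $Cp^{-4}\int_2^\infty k^{-2}dk$.

The remainder $u_3$ has order $-4$, so Eq. (S6) gives

$$
\|e^{-k^2}u_3\|^2\le C\int_2^\infty k^{-6}(1+pk)^Me^{-16pk/5}(1+k/p)^4dk\le Cp^{-4}.
$$

Combining these estimates with Eq. (S14) for $u_0$,

$$
\|e^{-k^2}u_0\|\le\frac{e^{p^2}}2\Big(\int\frac{u_0^2}{V(2pk)}d^3k\Big)^{1/2}+Cp^{-2}.\tag{S15}
$$

Choose $u_0$ to be $k_xk_y$ times a smooth step from 0 at $k=5$ to 1 at $k=6$. Then $|S_F-e^{-k^2}u_0|\le Ck^2e^{-2k^2}$, and this difference has norm $O(p^{-2})$ by Eq. (S6). So does $S_B$, by Eq. (S8). Both are negligible against the main term, which is of order $p^{-7/2}$. Equations (S13) and (S15) thus match and prove Eq. (5).

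## V. Series of vertex corrections

By the spectral theorem, $h=\int d\sigma(a)/a$, where $\sigma$ is the spectral measure of $A$ in the vector $s$. For $0<a\le3$,

$$
\frac1a=\frac13\sum_{N\ge0}\Big(\frac{2+(1-a)}3\Big)^N
$$

has nonnegative terms. Monotone convergence and Eq. (S4) prove Eq. (7).

To examine the original series, rescale both momenta unitarily to $\mathbf x=2p\mathbf k$ and $\mathbf x=2p\mathbf K$, and let $p\to0$. On compact sets away from $\mathbf x=0$, we have $\nu_F\simeq4e^{-2k^2}V_D$ and $\nu_B\simeq e^{-2K^2}$.

Take $\chi_F=e^{k^2}\psi(\mathbf x)$ and $\chi_B=e^{K^2}\varphi(\mathbf x)$, with $\psi,\varphi$ continuous and supported in such a set. The two components of the collision integral are

$$
2\langle W\Delta\rangle_{\mathbf K=\mathbf k-p\mathbf n}=e^{-k^2}[(2+4V_D)\psi-2i_0\varphi+o(1)],
$$

$$
-\langle W\Delta\rangle=e^{-K^2}[\varphi-2i_0\psi+o(1)].
$$

Such functions are dense and $0\le A\le3$. Hence $A$ converges strongly to multiplication by

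$$
A(x)=\begin{pmatrix}1+1/(2V_D)&-i_0/\sqrt{V_D}\\-i_0/\sqrt{V_D}&1\end{pmatrix}.
$$

By Eq. (S3), dominated convergence and Eq. (S8), the normalized source converges in $L^2$ to a multiple of $(x_1x_2/\sqrt{V_D},\,0)$. It follows that

$$
\frac{\eta}{\eta^{(0)}}\to\frac{I(\infty)}{I_D},\qquad\frac{\eta^{(1)}}{\eta^{(0)}}\to-\frac1{I_D}\int_0^\infty\frac{x^6dx}{2V_D^2}=-\frac8{255}.
$$

As $x\to0$, the upper eigenvalue of $A(x)$ tends to 3. Its eigenvector tends to $(\sqrt2,-1)/\sqrt3$, which overlaps the source. The limiting spectral measure therefore has positive weight above $5/2$. By weak convergence, so does $\sigma$ for all sufficiently small $p$. At each such $p$, $\eta^{(2j)}$ grows at least as $(3/2)^{2j}$, and the series diverges.

## VI. Viscosity at negative detuning

For $\alpha<0$ we have $z\le1$. Two elastic processes occur at lowest order, each given by one tree diagram (see Ref. [16] for atom-molecule scattering near a narrow resonance). Let $\mathbf q$ be the total momentum, and let the relative momentum change from $P\mathbf n$ to $P\mathbf n'$.

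Two atoms, with $\mathbf k_{1,2}=\mathbf q/2\pm P\mathbf n$, scatter through a virtual molecule. An atom and a molecule, with $\mathbf k=\mathbf q/3+P\mathbf n$ and $\mathbf K=\mathbf q/3-P\mathbf n/2$, scatter by exchanging an atom. The amplitudes have magnitudes

$$
\frac{g^2}{2T(|\alpha|+P^2)}\qquad\text{and}\qquad\frac{g^2}{2T(|\alpha|+P^2|\mathbf n'+\mathbf n/2|^2)} .
$$

Since $\frac12\le|\mathbf n'+\mathbf n/2|\le\frac32$, Eq. (2) gives

$$
\eta\asymp\frac{T^2}{g^2\gamma}\sup\frac{(z\ell)^2}{Q_{FF}+Q_{FB}},\qquad Q_{FF,FB}=\int\frac{d^3q\,P^3dP}{(|\alpha|+P^2)^2}\big\langle ww'(X-X')^2\big\rangle_{\mathbf n,\mathbf n'}.\tag{S16}
$$

Here $X$ is the sum of $\chi$ over the incoming particles, and primes denote outgoing values. The weights are

$$
w_{FF}=\sqrt{f_1(1-f_1)f_2(1-f_2)}\asymp ze^{-E/2},\qquad w_{FB}=\sqrt{f(1-f)b(1+b)}\asymp\sqrt{zy}\,e^{-E/2}(1+b),
$$

where $E$ is the total kinetic energy divided by $T$.

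**Lower bound.** Take $\chi_F=k_xk_y$ and $\chi_B=2K_xK_y$. Then $z\ell\ge c(z+y)$ and $|X-X'|\le CP^2$. We also have

$$
\frac{P^4}{(|\alpha|+P^2)^2}\le C\frac{1+P^4}{1+\alpha^2},\qquad\langle b\rangle\le\Big\langle\frac1{2K^2}\Big\rangle=\frac3{2qP}\ln\Big|\frac{2q+3P}{2q-3P}\Big| .
$$

The square of the last expression is integrable against $q^2P^3(1+P^4)e^{-E}$. Thus $Q_{FF}+Q_{FB}\le Cz(z+y)/(1+\alpha^2)$, and the supremum is at least $c(1+\alpha^2)(1+y/z)$.

**Upper bound.** Use the identity

$$
\langle ww'(X-X')^2\rangle=2\langle w\rangle\langle w(X-\bar X)^2\rangle,\qquad\bar X=\langle wX\rangle/\langle w\rangle .
$$

At fixed $P$, rotational covariance makes $\bar X$ a radial function times $q_xq_y$. Equation (S5) therefore applies, with $\mathbf q$ as the third vector.

In $Q_{FF}$, keep $1\le P\le2$ and apply the $z=0$ form of Eq. (S6). The atomic source $zS_F$ then has squared norm at most $C(1+\alpha^2)$.

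In $Q_{FB}$, we have $\langle w\rangle w\ge cze^{-k^2}b$. Integrate over $\mathbf k$ at fixed $\mathbf K$, keeping $1\le k\le2$ and mutual angles between $\pi/3$ and $2\pi/3$. There $P\asymp1+K$, and the sine of the angle between $\mathbf K$ and $\mathbf q$ is at least $c/(1+K)$. Hence

$$
Q_{FB}\ge\frac{cz}{1+\alpha^2}\int\frac{b\,\chi_B^2}{(1+K)^5}\,d^3K .
$$

Using $b\le y/(e^{2K^2}-1)$, the molecular source $zS_B$ has squared norm at most $C(1+\alpha^2)y/z$.

The two bounds match. Since $y/z\asymp N_B/N_F$, they prove Eq. (8).

## VII. Finite resonance width

The exact two-body cross section of Eq. (1) at relative momentum $\kappa P$ is [10]

$$
\frac{4\pi}{\kappa^2}\,\frac{\gamma^2}{(P^2-\alpha)^2+\gamma^2P^2}.
$$

At leading order in $z$, only binary collisions of atoms contribute. Let $Q_P$ be the form $Q$ at $z=0$ and $p=P$, minimized over $\chi_B$. It is the Maxwell-weighted integral of the angular variance of $\chi_1+\chi_2$. Multiplying by the relative velocity and the cross section, and integrating over relative momentum, gives

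$$
\eta=\frac{T^2}{\pi^2g^2}\sup\frac{(\int S_F\chi_F)^2}{\mathcal Q},\qquad\mathcal Q=\int_0^\infty P\rho\,Q_P\,dP,\qquad\rho=\frac2\pi\frac{\gamma P^2}{(P^2-\alpha)^2+\gamma^2P^2}.\tag{S17}
$$

The substitution $P-|\alpha|/P$ shows that $\int\rho\,dP$ equals 1 for $\alpha\ge0$ and $\gamma/\sqrt{\gamma^2+4|\alpha|}$ for $\alpha<0$.

### A. Floor and resonant value

The trial function $\chi_F=k_xk_y$ gives

$$
\eta\ge\frac{15\sqrt2}{32\sqrt\pi}\,\frac{T^2}{g^2J},\qquad J=\int_0^\infty\rho\,P^5e^{-2P^2}dP.\tag{S18}
$$

Since $J\le\max_P P^5e^{-2P^2}=(5/4e)^{5/2}$, Eq. (11) follows. As a check on the normalization, for $\gamma\to\infty$ the right side of Eq. (S18) tends to the unitary value quoted from Ref. [4].

Now let $\gamma\le1$. On $1\le P\le2$ we have $\rho\ge c\gamma/(1+\alpha^2)$, and Eq. (S9) gives $Q_P\ge c(\int S_F\chi_F)^2$. This proves the upper bound in Eq. (9) for every $\alpha$. At $\alpha=2$, the weight of $\rho$ in this interval is bounded below independently of $\gamma$, so $\eta\le CT^2/g^2$ there.

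The lower bound in Eq. (9) follows from $J\le C\gamma/(1+\alpha^2)$, which we check in three ranges.

- For $\alpha\le0$, use $\rho\le C\gamma P^2/(P^2+|\alpha|)^2$.
- For $0<\alpha\le\gamma^{2/5}$, the region $P\le2\sqrt\alpha$ contributes at most $32\gamma$. Elsewhere $\rho\le C\gamma/P^2$.
- For $\alpha\ge1+\ln(1/\gamma)$, we have $\rho\le C\gamma P^2/\alpha^2$ when $P^2\le3\alpha/4$. Elsewhere $P^5e^{-2P^2}\le Ce^{-\alpha}/\alpha^2\le C\gamma/\alpha^2$.

### B. Flank of the resonance

Let $\alpha=p^2\to0$ and $k_*^2\equiv\ln(p^5/\gamma)\to\infty$. Then $x_*=2pk_*$. Because $\gamma/p\to0$, the unit weight of $\rho$ concentrates at $P/p=1$.

**Upper bound.** Fix a small $\delta>0$. Split $S_F=S_{\rm in}+S_{\rm out}$ by a smooth cutoff between $(1+\delta)k_*$ and $(1+2\delta)k_*$. The cutoff preserves order 2 uniformly in $k_*$. For $|P-p|\le\delta p$, Eqs. (S15) and (S6) give

$$
\Big(\int S_{\rm in}\chi_F\Big)^2\le[1+O(\delta)+o(1)]\,\frac{\pi I(x_*)}{1920\,p^7}\,Q_P .\tag{S19}
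$$

Here we used $I(ax)\le a^3I(x)$ for $a\ge1$, which follows from Eq. (S11). The $O(p^{-2})$ errors in the norm are negligible because $p^{-3}I(x_*)\ge c\min(k_*,1/p)^3\to\infty$. Integrating over $P$ allows us to replace $Q_P$ by $\mathcal Q/p$ in Eq. (S19).

For the outer part, choose $t<1$ with $t(1+\delta)>1$ and use the $z=0$ form of Eq. (S6). At each $k\ge k_*$, keep $tk/2\le P\le tk/2+1$, where $P\rho\ge c\gamma/k$. This gives

$$
\mathcal Q\ge c\gamma\int_{k\ge k_*}k^{-1}e^{-(2-t^2)k^2}\chi_F^2\,d^3k .
$$

Therefore

$$
\frac{(\int S_{\rm out}\chi_F)^2}{\mathcal Q}\le\frac C\gamma\,k_*^6\,e^{-t^2(1+\delta)^2k_*^2}=o(p^{-5}),
$$

which is negligible against $p^{-8}I(x_*)$. Letting $\delta\to0$ gives the upper bound in Eq. (10).

**Lower bound.** It suffices to consider sequences along which $pk_*$ has a limit in $[0,\infty]$. Use the trial function of Sec. IV A with $r=\min(k_*,1/p)$ and support in $k\le k_*$. By Eq. (S12) and the concentration of $\rho$, the range $P\le2p$ contributes

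$$
4p\,[1+o(1)]\int\psi^2V(2pk)\,d^3k
$$

to $\mathcal Q$. This is of order $p^5r^7$.

For $P>2p$, we have $P\rho\le C\gamma/P$. Up to $P=2/r$, Eq. (S12) gives $Q_P\le CP^4r^7$. Beyond that, $(\chi_1+\chi_2)^2\le2\chi_1^2+2\chi_2^2$ gives

$$
Q_P\le4e^{k_*^2-(2P-k_*)^2}\int\psi^2\,d^3k .
$$

The whole range $P>2p$ thus contributes at most $C\gamma r^4e^{k_*^2}=Cp^5r^4$, which is negligible. Optimizing over $\Psi$ yields

$$
\sup\frac{(\int S_F\chi_F)^2}{\mathcal Q}\ge\frac{1-o(1)}{4p}\int_{k\le k_*}\frac{(k_xk_y)^2}{V(2pk)}\,d^3k=[1-o(1)]\frac{\pi I(x_*)}{1920\,p^8}.
$$

This completes the derivation of Eq. (10).

## VIII. Evaluation of the constants

The values of $I_D$ and of the ratio $8/255$ follow from

$$
\int_0^\infty\frac{u^7du}{\sinh u}=\frac{17\pi^8}{16},\qquad\int_0^\infty\frac{u^8du}{\sinh^2u}=\frac{\pi^8}{30}.
$$

The inequality $I(\infty)>I_D$ is immediate from $V=V_D+\frac12-i_0^2<V_D$.

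The decimal value of $I(\infty)$ can be checked by hand. At $x=1,\dots,12$, the integrand $x^6/V$ equals 39.04, 102.78, 118.37, 86.95, 47.22, 20.64, 7.67, 2.52, 0.75, 0.21, 0.05 and 0.01. The trapezoidal rule gives $I(\infty)\approx426.2$ with either step 1 or step 2. Hence $I(\infty)/(120\pi)\approx1.13$ and $I(\infty)/I_D\approx2.71$.
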